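\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\GF}{GF}
\newcommand{\elem}{\varepsilon}

\begin{document}
\sloppy

\title[Large graphic restrictions]{Large Graphic Restrictions in Quadratically Dense Classes of Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, if a minor-closed class of matroids omits some line and does not contain arbitrarily large projective geometries, then each of its simple members has a graphic restriction containing a constant proportion of its elements. No hypothesis of density, connectivity or representability is needed. Consequently, every Tur\'an-type bound for graphs holds throughout such a class, up to a constant factor. In particular, this proves a conjecture of Geelen and Nelson on $M(K_{n,n})$-restrictions.
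\end{abstract}

\maketitle

\section{Introduction}

K\H{o}v\'ari, S\'os and Tur\'an [\ref{kst}] showed that complete bipartite subgraphs appear well before a graph has quadratically many edges:

\begin{theorem}\label{graphkst}
Let $s \le t$ be positive integers. A simple $n$-vertex graph with no $K_{s,t}$-subgraph has $O(n^{2-1/s})$ edges.
\end{theorem}

For matroids, long lines and large projective geometries rule out a bound of this form on the number of elements in terms of the rank. We will show that nothing else does:

\begin{theorem}\label{maineasy}
Let $\ell \ge 2$, $n \ge 3$ and $1 \le s \le t$ be integers. If $M$ is a simple matroid with no $U_{2,\ell+2}$-minor, no rank-$n$ projective geometry minor, and no $M(K_{s,t})$-restriction, then $|M| = O(r(M)^{2-1/s})$.
\end{theorem}

This is one instance of a general principle. Its setting is provided by the following theorem of Geelen, Kabell, Kung and Whittle [\ref{gk},\ref{gkw},\ref{gw}].

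\begin{theorem}[Growth Rate Theorem]\label{grt}
For each minor-closed class $\cM$ that omits some simple rank-$2$ matroid, one of the following holds.
\begin{enumerate}[(1)]
\item The simple members $M$ of $\cM$ have $O(r(M))$ elements.
\item They have $O(r(M)^2)$ elements, and every graphic matroid is in $\cM$.
\item For some prime power $q$, they have $O(q^{r(M)})$ elements, and every $\GF(q)$-representable matroid is in $\cM$.
\end{enumerate}
\end{theorem}

Classes of the second kind are \emph{quadratically dense}, and those of the third are \emph{base-$q$ exponentially dense}. Geelen and Nelson [\ref{dhj}] proved that, in a class of the third kind, simple matroids of large rank $r$ with $\Omega(q^r)$ elements have large affine geometries as restrictions. They conjectured that, in a class of the second kind, simple matroids of large rank $r$ with $\Omega(r^2)$ elements have $M(K_{n,n})$-restrictions [\ref{dhj}, Conjecture 1.6]. Our main result implies both this conjecture and Theorem~\ref{maineasy}, and applies at every density:

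\begin{theorem}\label{main}
For each quadratically dense minor-closed class $\cM$ there is a real number $c > 0$ such that every simple matroid $M \in \cM$ has a graphic restriction with at least $|M|/c$ elements.
\end{theorem}

The conclusion is trivial for classes of the first kind, and fails for every minor-closed class that is not of the first or second kind. Write $\ex(n,H)$ for the maximum number of edges in a simple $n$-vertex graph with no $H$-subgraph. A simple graphic matroid of rank at most $r$ comes from a simple graph on $r+1$ vertices, so we obtain the next result. Its last four parts use the corresponding theorems for graphs, found in [\ref{kst}], [\ref{bs}], [\ref{bt},\ref{ks}] and [\ref{kos},\ref{tho}] respectively.

\begin{corollary}\label{transfer}
Let $\cM$ be a quadratically dense minor-closed class, let $M \in \cM$ be simple of rank $r$, let $H$ be a simple graph, and let $k,s,t \ge 2$ be integers.
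\begin{enumerate}[(1)]
\item If $M$ has no $M(H)$-restriction, then $|M| = O_{\cM}(\ex(r+1,H))$.
\item If $M$ has no $M(K_{s,t})$-restriction, then $|M| = O_{\cM,s,t}(r^{2-1/s})$.
\item If $M$ has no circuit of size $2k$, then $|M| = O_{\cM,k}(r^{1+1/k})$.
\item If no restriction of $M$ is the cycle matroid of a subdivision of $K_t$, then $|M| = O_{\cM}(t^2 r)$.
\item If $M$ has no $M(K_t)$-minor, then $|M| = O_{\cM}(t\sqrt{\log t}\cdot r)$.
\end{enumerate}
\end{corollary}

By Whitney's theorem, (1) is sharp up to the constant whenever $H$ is $3$-connected. Nelson, Norin and Rivera Omana [\ref{nnr}] proved a bound as in (5) for frame matroids with no $U_{2,\ell+2}$-minor, and conjectured precise asymptotics for real- and complex-representable matroids with no such minor. Part (5) confirms the predicted order of magnitude for each fixed $\ell$; their general bound is exponential in a power of $t$. Analogues of (2) and (3) for all $\GF(q)$-representable matroids, with bounds exponential in $r$, are due to Ge [\ref{ge}] and to Frederickson and Yepremyan [\ref{fy}]. Tur\'an problems inside Dowling geometries are studied in [\ref{ckp}].

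The closest earlier structural results relate quadratically dense classes to frame matroids. They concern matroids with a spanning clique [\ref{span}], matroids of nearly extremal density [\ref{gnw}], or highly connected matroids over a finite field (as announced in [\ref{ggw}]).

To prove Theorem~\ref{main} we must locate the vertices of a graph in an abstract matroid. As in Bixby and Cunningham's characterisation of $3$-connected graphic matroids among binary ones [\ref{bc}], they will be the complements of connected hyperplanes. We identify an obstruction to these behaving like vertices, and show that it can be stacked only boundedly often, in the spirit of [\ref{dhj}]. Beneath a highest stack the obstruction is absent, and a graph can be found. Our proof gives no explicit value for $c$.

It is natural to hope for a similar theorem in the remaining case of Theorem~\ref{grt}.

\begin{conjecture}
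For each base-$q$ exponentially dense minor-closed class $\cM$ there is some $c>0$ such that every simple $M \in \cM$ has a restriction, with at least $|M|/c$ elements, that is representable over a field of order at most $q$.
\end{conjecture}

\section{Preliminaries}

Our terminology is that of Oxley [\ref{oxley}], except that \emph{contracted elements are kept as loops}. Thus $r_{M/C}(X) = r_M(X \cup C) - r_M(C)$ for all $X \subseteq E(M)$. Parallel classes consist of nonloops. The number of elements of $M$ is $|M|$, and its number of points is $\elem(M)$. We write $\sqcap(X,Y) = r(X)+r(Y)-r(X \cup Y)$ and $\lambda(X) = \sqcap(X,E(M)-X)$, and call $X$ and $Y$ \emph{skew} if $\sqcap(X,Y)=0$. We often attribute properties of $M|X$ to the set $X$.

Fix a positive integer $\alpha$, and let $\cQ$ be the class of matroids all of whose minors $N$ satisfy $\elem(N) \le \alpha r(N)^2$. Each quadratically dense class lies in such a class. \emph{From now on, all matroids whose minors we consider are in $\cQ$.} For a nonempty simple set $X$, let $g(X)$ be the size of a largest graphic subset of $X$, and let $\chi(X) = |X|/g(X)$. Note that $g(X) \ge r(X)$. Our task is to bound $\chi$.

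The next theorem, due to Geelen and Whittle [\ref{gw}], is also immediate from Theorem~\ref{grt}.

\begin{theorem}\label{cliques}
For each $n$ there is some $\beta$ such that every $M \in \cQ$ with $\elem(M) > \beta r(M)$ has an $M(K_n)$-minor.
\end{theorem}

We also need a majority argument of a kind used in [\ref{gk}].

\begin{lemma}\label{majority}
If $X,S \subseteq E(M)$, the set $X$ is simple, and $\sqcap(X,S) \le t$, then some $X' \subseteq X$ is skew to $S$ and satisfies $|X| \le \alpha(t+1)^2(|X'|+1)$.
\end{lemma}
\begin{proof}
Start with $I = \emptyset$. While $(M/(S \cup I))|X$ has a parallel class $P$, note that $r_{M/I}(P) \le t+1$, and add to $I$ an element of a largest parallel class of $(M/I)|P$. At the end, $X' = X \cap \cl(I)$ is skew to $S$ and contains at least a proportion $1/(\alpha(t+1)^2)$ of each class $P$ that was used. These classes partition $X - \cl(S)$, and $|X \cap \cl(S)| \le \alpha t^2$.
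\end{proof}

To avoid a long hierarchy of constants, we use elementary nonstandard analysis; see [\ref{gold}]. Fix a nonprincipal ultrafilter on $\mathbb{N}$. Henceforth matroids, their subsets, probability distributions and numbers are \emph{internal}: each is a sequence of ordinary such objects, taken modulo the ultrafilter. Ordinary numbers, such as $\alpha$, are \emph{standard}. A nonnegative number is \emph{large} if it exceeds every standard integer, \emph{bounded} if it is not large, and \emph{negligible} if it is less than every positive standard real. A set or family is large or bounded if its size is.

Theorems about finite objects, and finite induction, remain valid for \emph{internal properties}, which are those defined without the words standard, large, bounded and negligible. We also use \emph{overspill}: an internal property that holds for all standard positive integers holds for some large integer.

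Two simple facts will be used without comment. If a union of boundedly many sets has large rank, then so does one of the sets. Given boundedly many sets of large rank, we can greedily choose disjoint large subsets of them whose union is independent.

\section{Connectivity}

A matroid is \emph{$s$-connected} if its ground set has no partition into nonspanning sets $A,B$ with $\sqcap(A,B) < s$; this is a form of vertical connectivity. It is \emph{highly connected} if its rank is large and it is $s$-connected for every standard $s$. For a matroid of large rank, this says that $\lambda(X)$ is large for every nonspanning set $X$ of large rank. In particular, every cocircuit has large rank. High connectivity is preserved by deleting or contracting one element, and by adding elements without raising the rank. A loopless highly connected matroid is connected.

A simple set $X$ is \emph{wild} if $\chi(X)$ is large. In this case $r(X)$ and $|X|/r(X)$ are large, and every subset containing a non-negligible proportion of $X$ is wild. An \emph{anchor} is a highly connected wild set.

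\begin{lemma}\label{anchor}
If $X$ is wild and $\sqcap(X,S)$ is bounded, then $X$ contains an anchor that is skew to $S$.
\end{lemma}
\begin{proof}
By Lemma~\ref{majority} we may assume that $X$ is skew to $S$. Fix a standard $s \ge 1$. Starting from $X$, repeatedly split a part that is not $s$-connected along a partition witnessing this. We end with a partition of $X$ into $s$-connected sets $P_1,\dotsc,P_n$, where $|P_1| \ge \dotsb \ge |P_n|$.

Let $\psi(x) = 2^x$ for $x \le s$, and $\psi(x) = 2^s(x-s+1)$ for $x \ge s$. If $a,b<r$ are integers with $a+b < r+s$, then $\psi(a)+\psi(b) \le \psi(r)$. Hence $n \le \psi(r(X)) \le 2^s g(X)$.

By induction on the splitting, the ranks of any $j$ parts sum to at most $s(j-1)$ more than the rank of their union. So the numbers $t_i = \sqcap(P_i,P_1 \cup \dotsb \cup P_{i-1})$ satisfy $t_1 + \dotsb + t_j \le s(j-1)$. For each $j$, therefore, at least half of the indices $i \le j$ have $t_i \le 2s$. It follows that the parts with $t_i \le 2s$ contain at least half of $X$. Apply Lemma~\ref{majority} to a largest graphic subset of each of them, to obtain a subset skew to the union of all earlier parts. The union of these subsets is a direct sum of graphic sets. Writing $K = \max_i \chi(P_i)$, we get
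\[ \frac{|X|}{2K} \le \alpha(2s+1)^2(g(X)+n) \le \alpha(2s+1)^2(1+2^s)g(X), \]
so $K$ is large. Thus, for every standard $s$, some $s$-connected $P \subseteq X$ has $\chi(P) \ge s$. The lemma follows by overspill.
\end{proof}

For $R \subseteq F \subseteq E(M)$, an \emph{$(F,R)$-basis} is a basis of $(M|F)/R$. Contracting one preserves $M|R$ and makes $R$ span $F$. For $X \subseteq E(M)$, let $\rho_{F,R}(X)$ be the maximum of $r_{M/C}(X)$ over all $(F,R)$-bases $C$. The following is a version of Tutte's Linking Theorem.

\begin{lemma}\label{linking}
The function $\rho = \rho_{F,R}$ is a matroid rank function on $E(M)$, and
\begin{equation}\label{formula}
\rho(X) = \min_{A \subseteq F-R}\big(r(X \cup A) + r(F-A) - r(F)\big).
\end{equation}
If $S$ is a set and $\cP$ is a bounded family such that $\rho(S \cup P) - \rho(S)$ is large for each $P \in \cP$, then there is an $(F,R)$-basis $C$ such that $r_{M/C}(S) = \rho(S)$ and each $P \in \cP$ has large rank in $M/(C \cup S)$.
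\end{lemma}
\begin{proof}
For an $(F,R)$-basis $C$ we have $r_{M/C}(X) = r(X) + r_{M/X}(C) - r(F)+r(R)$. The maximum of $r_{M/X}(C)$ is the size of a largest subset of $F-R$ that is independent in both $M/X$ and $M/R$, so the Matroid Intersection Theorem gives (\ref{formula}). The expression minimised in (\ref{formula}) is submodular in the pair $(X,A)$, so $\rho$ is submodular. The other rank axioms are clear.

Finally, in the matroid with rank function $\rho$, extend a basis of $S$ to an independent set by adding a large subset of each $P \in \cP$. Choose $C$ so that this set is independent in $M/C$.
\end{proof}

\begin{lemma}\label{linked}
Let $F$ be highly connected, let $R \subseteq F$ have large rank, and let $\sqcap(S,F)$ be bounded. Then
\begin{enumerate}[(1)]
\item $\rho_{F,R}(S) = r(S)$,
\item $\rho_{F,R}(S \cup P) - r(S)$ is large whenever $r_{M/S}(P)$ is large, and
\item $\rho_{H,R}(S \cup (F-H)) - r(S)$ is large for every hyperplane $H$ of $M|F$ that contains $R$.
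\end{enumerate}
\end{lemma}
\begin{proof}
By overspill, $F$ is $s$-connected for some large $s \le r(R)$. If $F-A$ spans $F$, then the expression in (\ref{formula}) is at least $r(X)$. Otherwise it is at least $r_{M/F}(X) + \lambda_{M|F}(A) \ge r_{M/F}(X)+s$. So $\rho_{F,R}(X) \ge \min(r(X),r_{M/F}(X)+s)$, which gives (1) and (2). By (\ref{formula}), $\rho_{H,R}(X) \ge \rho_{F,R}(X)$ whenever $F-H \subseteq X$. Since $F-H$ has large rank in $M/S$, (3) follows from (2).
\end{proof}

\section{Stacks}

A \emph{heavy point over $R$} in $M$ is a set that has large rank in $M$ and lies in a parallel class of $M/R$. For a standard $h \ge 0$, an \emph{$h$-stack over $R$} is a sequence of $h$ triples of heavy points over $R$, with unions $T_1,\dotsc,T_h$, such that the members of the $i$th triple lie in three distinct collinear points of $M/(R \cup T_1 \cup \dotsb \cup T_{i-1})$. A $1$-stack is a \emph{heavy triangle}.

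We first bound the height of a stack over an anchor. For this we turn the anchor into a clique, by an uncrossing argument like those applied to tangles in [\ref{denser}].

\begin{lemma}\label{toclique}
If $Y$ is an anchor in $M$ and $T \subseteq E(M)-Y$ is bounded, then there is a set $Z \subseteq Y$, skew to $T$, such that $(M/Z)|Y$ has a spanning $M(K_n)$-restriction for some large $n$.
\end{lemma}
\begin{proof}
We may assume that $E(M) = Y \cup T$; let $t = \lambda(T)$. By Theorem~\ref{cliques} and overspill, there are disjoint $C,K \subseteq Y$ such that $N = (M/C)|K$ is the cycle matroid of a large complete graph. Call $A \subseteq E(M)$ \emph{small} if $T \subseteq A$ and $A \cap K$ does not span $N$. The complement of a disconnected graph is connected, so in this case $K-A$ spans $N$ and $r_N(A \cap K) = \lambda_N(A \cap K)$.

Call $C' \subseteq C$ \emph{safe} if $\lambda_{M/C'}(A) \ge t$ for all small $A$. The empty set is safe: if $A$ is small then $Y-A$ has large rank, so either it spans $Y$ and $\lambda_M(A) \ge \sqcap(T,Y) = t$, or $\lambda_M(A)$ is large. Let $C'$ be a maximal safe set and let $M' = M/C'$.

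Call a small set $A$ \emph{tight} if $\lambda_{M'}(A) = t$; then $r_N(A \cap K) \le t$. The union and intersection of two tight sets are small, and hence tight by submodularity. Since $T$ is tight, there is a unique maximal tight set $A_0$. For each $e \in C-C'$ there is a small set $A$ with $\lambda_{M'/e}(A) < t$, and then $A \cup \{e\}$ is tight. So $C-C' \subseteq A_0$, and $\sqcap_{M'}(K-A_0,C) \le t$. As $K \cap A_0$ is bounded, Lemma~\ref{majority} gives a non-negligible proportion of $K$ that is skew to $C$ in $M'$. By Theorem~\ref{graphkst}, this contains a set $L$ with $M'|L = N|L \cong M(K_{m,m})$ for some large $m$.

If $A \subseteq Y-L$, then either $T \cup A$ is small or $\lambda_{M'}(T \cup A) \ge r_N(L)$. In both cases $\lambda_{M'}(T \cup A) \ge t$. By (\ref{formula}), in $M'$ we have $\rho_{Y,L}(T) \ge t + r_{M/Y}(T) = r_M(T)$. We can therefore contract a $(Y,L)$-basis of $M'$ so that $T$ keeps its original rank.

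We finish by contracting edges of $K_{m,m}$ that are not spanned by $T$. At each stage the edges spanned by $T$ have rank at most $t$. So we can contract a matching of size $m-t$, one edge at a time, and then merge each of the $2t$ unmatched vertices into one of the $m-t$ new vertices. The resulting graph has a spanning clique.
\end{proof}

\begin{lemma}\label{height}
There is a standard $h_0$ such that every $h$-stack over an anchor has $h \le h_0$.
\end{lemma}
\begin{proof}
Choose a standard $k$ with $(k-1)^3 > 9\alpha k^2$, and let $m = 36k^2$ and $h_0 = 2\alpha m^2$. Given an $h$-stack over an anchor $Y$, shrink its heavy points to $k$-element sets whose union $T = T_1 \cup \dotsb \cup T_h$ is independent, and apply Lemma~\ref{toclique}.

While the clique has rank $n > m$, each $T_i$ spans at most $9k^2$ of its edges. Contract an edge that is spanned by at most $9k^2h/\binom{n+1}{2}$ of the sets $T_i$, and continue with a spanning clique of rank $n-1$. The sum of these bounds over $n>m$ is at most $h/2$. So we reach a contraction $N_0$ of $M$ in which $Y$ has rank $m$, at least $h/2$ of the sets $T_i$ are independent, and $N_0/Y = M/Y$.

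For $i = 1,\dotsc,h$, we choose $a_i$ and $b_i$ from the first and second sets of the $i$th triple, and let $N_i = N_{i-1}/\{a_i,b_i\}$. Let $F_i = \cl_{N_i}(Y)$. Each contraction is skew to $F_{i-1}$, so $F_i$ has rank $m$ and at least as many points as $F_{i-1}$. It suffices to show that we can gain a point whenever $T_i$ is independent in $N_0$, for then $h/2 \le \alpha m^2$.

Let $Z = \{a_j,b_j : j<i\}$. Since $Z$ is skew to $Y$ in $N_0$, we have $\sqcap_{N_0}(T_i,Z) \le \sqcap_{M/Y}(T_i,Z) \le 3-2$. After discarding at most one element, we may thus assume that $T_i$ is independent in $N_{i-1}$. If no choice gains a point, then for each transversal $(a,b,c)$ of the triple, $c$ is parallel in $N_{i-1}/\{a,b\}$ to some $p \in F_{i-1}$. Any two of $a,b,c$ are independent in $N_{i-1}/F_{i-1}$, so $\{a,b,c,p\}$ is a circuit of $N_{i-1}$. As $T_i$ is independent, distinct transversals give distinct points $p$. So a set of rank at most $3k$ spans at least $(k-1)^3$ points, contrary to the choice of $k$.
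\end{proof}

Next we show that heavy points can be manufactured by shrinking an anchor.

\begin{lemma}\label{extract}
Let $R$ be an anchor in $M$, let $m = \sqcap(S,R)$ be bounded, and let $\cP$ be a bounded family of sets of large rank in $M/S$. There are an anchor $R' \subseteq R$, a set $Z \subseteq R$ skew to $R'$, and an $m$-element basis $B$ of $(M|R)/(R' \cup Z)$, such that
\begin{enumerate}[(1)]
\item $R' \cup Z$ is skew to $S$,
\item in $M/Z$, each $b \in B$ lies in a heavy point $Q_b \subseteq R$ over $R'$, and
\item each $P \in \cP$ has large rank in $M/(S \cup Z)$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $m = 0$, take $R' = R$ and $Z = \emptyset$. Suppose that $m>0$, and proceed by induction. By Lemma~\ref{anchor} there is an anchor $R_1 \subseteq R$ skew to $S$. By Lemmas~\ref{linking} and~\ref{linked}, there is an $(R,R_1)$-basis $C$, skew to $S$, such that each $P \in \cP$ has large rank in $M/(C \cup S)$. Now $C$ has rank $|C|-m$ in $M/(R_1 \cup S)$, so some $c \in C$ is spanned by $R_1 \cup S \cup (C-\{c\})$. Let $H$ be the hyperplane of $M|R$ spanned by $R_1 \cup (C - \{c\})$, and let $Q = R-H$. Then $\sqcap(S,H) = m-1$.

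The $(H,R_1)$-basis $C-\{c\}$ shows that $\rho_{H,R_1}(S) = r(S)$, and that $\rho_{H,R_1}(S \cup P) - r(S)$ is large for each $P \in \cP$. The same holds for $P=Q$ by Lemma~\ref{linked}(3). So there is an $(H,R_1)$-basis $C'$, skew to $S$, such that each member of $\cP \cup \{Q\}$ has large rank in $M/(C' \cup S)$.

As $\sqcap_{M/C'}(S,R_1) = m-1$, we can apply induction to $R_1$, $S$ and $\cP \cup \{Q\}$ in $M/C'$, obtaining $R'$, $Z'$ and $B'$. Let $Z = C' \cup Z'$. The set $Q$ has large rank in $M/Z$ and rank at most $m$ in $M/(R' \cup Z)$, and avoids the flat $\cl(R' \cup Z \cup B') = \cl(H)$. It therefore contains a heavy point of $M/Z$ over $R'$, any element of which extends $B'$ to the required basis.
\end{proof}

We would now like to say that there is no heavy triangle inside the anchor beneath a highest stack. This is true, provided that the contraction producing the triangle allows the stack to stay heavy. The next lemma expresses this proviso using elements of the anchor itself.

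\begin{lemma}\label{reduction}
If a wild set exists, then there are a matroid $M$ whose ground set is an anchor, and a bounded family $\cJ$ of sets of large rank in $M$, such that
\begin{enumerate}
\item[$(*)$] if $N$ is a contraction of $M$, and $R$ is an anchor in $N$ with $\sqcap_N(J,R)$ large for all $J \in \cJ$, then $N$ has no heavy triangle over $R$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemmas~\ref{anchor} and~\ref{height}, there is a greatest $h$ such that some matroid has an $h$-stack over an anchor. For a standard $n \ge 1$, shrink the heavy points of this stack to $(n+1)$-element sets with independent union $T$. Apply Lemma~\ref{extract} with $S = T$, contract the resulting set $Z$, and greedily choose two elements from each $Q_b$. This gives a matroid $L$ with disjoint sets $Y,B,B',T$, a bijection $b \mapsto b'$ from $B$ to $B'$, and a partition $\cP$ of $T$ into $3h$ sets of size $n+1$, such that
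\begin{itemize}
\item $Y$ is simple and $n$-connected, and $\chi(Y) \ge n$;
\item $B \cup B'$ is independent in $L$;
\item in $L/Y$, each of $B$ and $T$ is independent, and each $b'$ is parallel to $b$;
\item in $L/(Y \cup B)$, the members of $\cP$ lie in parallel classes, arranged in $h$ triples as in the definition of a stack.
\end{itemize}
By overspill we may take $n$ to be large, so $Y$ is an anchor.

For each $P \in \cP$, choose an $n$-element set $B_P \subseteq B$ such that $P$ is independent in $L/(Y \cup (B-B_P))$, and let $J_P = \{b' : b \in B_P\}$. Let $M = (L/B)|(Y \cup B')$ and $\cJ = \{J_P : P \in \cP\}$. In $M$ the anchor $Y$ is spanning and $B'$ is independent. Adding an independent set to $Y$ at most doubles $g$, so deleting the elements of $Y$ that are parallel to elements of $B'$ leaves an anchor. It is therefore enough to prove $(*)$ for $M$.

Suppose that $N = M/Z$ and $R$ violate $(*)$, and let $T_0$ be the union of the heavy triangle. Contracting a basis of $N/(R \cup T_0)$ preserves $N|(R \cup T_0)$ and does not decrease any $\sqcap(J,R)$, so we may assume that $R \cup T_0$ spans $N$. Choose $B_0 \subseteq B$, meeting each $B_P$ in a large set, so that $B_0' = \{b' : b \in B_0\}$ is independent in $N$.

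Let $L_1 = L/(Z \cup (B-B_0))$ and $F = Y \cup B_0 \cup B_0'$. In $L_1$, the set $B_0 \cup B_0'$ is independent, and the $(F,Y)$-bases are the transversals of the pairs $\{b,b'\}$ with $b \in B_0$. If $A \subseteq F-Y$ contains exactly $a$ of these pairs, then in $L_1$ we have $r(F-A) = r(F)-a$ and $\sqcap(A,Y) = a$, so $r(P \cup A) \ge r_{L_1/Y}(P)+a$. By (\ref{formula}),
\[ \rho_{F,Y}(P) \ge r_{L_1/Y}(P) = r_{L/(Y \cup (B-B_0))}(P) \ge |B_0 \cap B_P|. \]
Hence there is a transversal $C$ such that every $P \in \cP$ has large rank in $L_2 = L_1/C$.

Each $\{b,b'\}$ is a series pair of $L|(Y \cup B \cup B')$, so exchanging $b$ and $b'$ is an automorphism of this restriction. Thus $L_2|(Y \cup B \cup B')$ contains copies of $R$ and $T_0$ that together span it. Contracting these copies from $L_2$ gives $L/(Y \cup B)$. Each $P \in \cP$ has rank at most $3$ once the copy of $R$ is contracted, and so contains a heavy point over it. Placing these heavy points after the copy of $T_0$ gives an $(h+1)$-stack over an anchor, a contradiction.
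\end{proof}

\section{Hyperplanes}

In this section and the next, $M$ and $\cJ$ are as in Lemma~\ref{reduction}. A \emph{root} is a connected set $F \subseteq E(M)$ that contains an anchor $R$, and a set $C$ skew to $R$, such that $\sqcap(C \cup (J \cap F),R)$ is large for all $J \in \cJ$. For example, $E(M)$ is a root, as is every connected set containing a root. An \emph{$F$-minor} is a loopless, highly connected minor $N$ of $M$ with $N|F = M|F$. If $F \subseteq H \subseteq E(N)$, then extending a basis of $C$ to an $(H,R)$-basis shows that $\rho_{H,R}(J \cap F)$ is large in $N$ for all $J \in \cJ$.

We will show that the connected hyperplanes containing a root behave like the vertex-deleted subgraphs of a graph. In the first four lemmas, $F$ is a root with anchor $R$. We begin by translating $(*)$ into the statement that circuits have at most two `ends' in $R$.

\begin{lemma}\label{ends}
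Let $N$ be an $F$-minor, let $F \subseteq H \subseteq E(N)$, and let $C$ be an $(H,R)$-basis such that $J \cap F$ has large rank in $N/C$ for all $J \in \cJ$. If $S \supseteq C$ has bounded rank in $N/C$, then there are a set $W \subseteq R$ skew to $S$, and a basis $B$ of $(N|R)/W$, such that no circuit of $(N/W)|(S \cup B)$ contains three elements of $B$.
\end{lemma}
\begin{proof}
Since $\sqcap_N(S,R)$ is bounded, we can apply Lemma~\ref{extract} with $\cP = \{J \cap F : J \in \cJ\}$; let $W = R' \cup Z$. Suppose that a circuit of $(N/W)|(S \cup B)$ contains distinct $b_1,b_2,b_3 \in B$. Extend the rest of the circuit to a set $Z_1$ such that $Z_1 \cup \{b_1,b_2\}$ is a basis of this matroid and $b_1,b_2 \notin Z_1$. Let $N_1 = N/(Z \cup Z_1)$.

In $N/Z$, the set $Z_1$ is skew to each $R' \cup Q_{b_i}$. So $R'$ is an anchor in $N_1$, and the sets $Q_{b_i}$ form a heavy triangle over it. Each $J \cap F$ has large rank in $N/(Z \cup S \cup B)$, and hence in $N_1$. It is spanned by $R \cup C$, so has rank at most $2$ in $N_1/R'$. Thus $\sqcap_{N_1}(J \cap F,R')$ is large, contradicting $(*)$.
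\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{gap}
If $N$ is an $F$-minor, then every connected hyperplane $H$ of $N$ that contains $F$ is highly connected.
\end{lemma}
\begin{proof}
We work in $N$. Let $D = E(N)-H$ and $\rho = \rho_{H,R}$; by Lemma~\ref{linked}(3), $\rho(D)$ is large. Suppose that $H$ has a partition into two sets, neither spanning $H$, with bounded local connectivity. One of them spans the highly connected set $R$. Moving $R$ to that side gives a set $A \subseteq H-R$ such that $H-A$ does not span $H$ and $\lambda_{N|H}(A)$ is bounded. By (\ref{formula}), $j = \rho(A)$ is bounded. Let $I$ be a $\rho$-basis of $A$, and let $n = 2j+2$.

\textbf{Step 1: Choosing elements of $D$.}

We choose $x_1,\dotsc,x_n \in D$, and sets $D = D_0 \supseteq \dotsb \supseteq D_n$ of large $\rho$-rank. Given $x_1,\dotsc,x_{i-1}$, let $U_i$ be the $\rho$-closure of $I \cup \{x_1,\dotsc,x_{i-1}\}$, let $A_i = (U_i \cap H)-R$, and let $H_i = H-A_i$. If $A'$ attains the minimum in (\ref{formula}) for $U_i$, then $\rho(U_i \cup A') \le \rho(U_i)$, so $A' \subseteq A_i$. Hence $A_i$ attains the minimum too:
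\begin{equation}\label{tight}
\rho(U_i) = r(U_i) + r(H_i) - r(H).
\end{equation}
As $A \subseteq A_i$, we have $r(H_i) \le r(N)-2$. If $D-U_i$ had rank at most $1$ in $N/H_i$, then $H_i \cup (D-U_i)$ would be a nonspanning set of large rank, with connectivity at most $\rho(U_i)$ by (\ref{tight}). This is impossible, since $N$ is highly connected. So two elements of $D-U_i$ are not parallel in $N/H_i$. One of them, $x_i$, is such that the set $D_i$ of elements of $D_{i-1}$ not parallel to $x_i$ in $N/H_i$ has large $\rho$-rank.

Let $X = \{x_1,\dotsc,x_n\}$, and choose an $n$-element set $Y \subseteq D_n$ so that $I \cup X \cup Y$ is $\rho$-independent. By Lemma~\ref{linking} there is an $(H,R)$-basis $C$ such that, in $N/C$, this set is independent and each $J \cap F$ has large rank. Since $r_{N/C} \le \rho$, the set $I \cup \{x_1,\dotsc,x_{i-1}\}$ spans $U_i$ in $N/C$. Apply Lemma~\ref{ends} with $S = \cl_N(C \cup I \cup X \cup Y)$ to obtain $W$ and $B$. We will find a circuit that contradicts that lemma.

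\textbf{Step 2: Finding two elements of $B$.}

In $N/W$, the set $B \cup C$ is a basis of $H$. Let $B_0$ consist of the elements of $B$ in the fundamental circuits of the elements of $I$, so $|B_0| \le 2j$. Let $B_1 = B-B_0$ and $N' = N/(W \cup C \cup B_0)$. In $N'$, the set $B_1$ is a basis of the hyperplane $H$, the elements of $I$ are loops, and $X \cup Y$ has nullity at most $2j$.

Thus $r_{N'}(X) \ge 2$; let $i$ be least such that $x_i \notin \cl_{N'}(\{x_1\})$. Then $U_i \subseteq \cl_{N'}(\{x_1\})$. Since $x_1 \notin H$, all elements of $A_i$ are loops of $N'$. There are $y_1,y_2 \in Y$ for which $\{x_1,x_i,y_1,y_2\}$ has rank $4$ in $N'$. If each of the four pairs in $\{x_1,x_i\} \times \{y_1,y_2\}$ spanned an element of $B_1$ in $N'$, then these four elements would be distinct, and so would span $x_1$. This is impossible, so one such pair $(x,y)$ spans no element of $B_1$. It follows that
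\begin{enumerate}
\item[$(\dagger)$] each circuit of $N/W$ that contains $x$ and lies in $A_i \cup B \cup C \cup \{x,y\}$ contains at least two elements of $B_1$.
\end{enumerate}
Also, $\{x,y\}$ is independent in $N/H_i$, because $y \in D_n$ and $H_i \subseteq H_1$.

\textbf{Step 3: Finding a third.}

Let $C_i = C \cap H_i$. By (\ref{tight}),
\[ \rho(U_i) = r_{N/C}(U_i) = r(U_i \cup C_i) - |C| \le r(U_i)+|C_i|-|C| \le \rho(U_i), \]
so $C_i$ is skew to $A_i$. Let
\[ K = (N/(W \cup C_i \cup B_1))|(A_i \cup B_0 \cup \{x,y\}). \]
The set $W$ is skew to $A_i \cup C_i \subseteq S$, and $B_1$ is independent in $N'$, where $A_i \cup C_i$ has rank zero. Therefore $K|A_i = N|A_i$. If a component $X_0$ of $K|(A_i \cup B_0)$ avoided $B_0$, then we would have
\[ r_N(X_0) = r_K(X_0) = r_{K/((A_i \cup B_0)-X_0)}(X_0) = r_{N/(H-X_0)}(X_0), \]
contradicting the connectivity of $H$. So every such component meets $B_0$.

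The fundamental circuit of $y$ with respect to the basis $B_0 \cup (C \cap A_i) \cup \{x\}$ of $K$ contains $x$. It also meets $A_i$, since $\{x,y\}$ is independent in $N/H_i$. Hence some circuit of $K$ contains $x$ and meets $B_0$. Adding elements of $C_i \cup B_1$ extends it to a circuit of $(N/W)|(S \cup B)$, which by $(\dagger)$ contains three elements of $B$. This is the desired contradiction.
\end{proof}

The gap between `connected' and `highly connected' lets us delete any number of elements, one at a time.

\begin{lemma}\label{coline}
If $H_1$ and $H_2$ are distinct connected hyperplanes of an $F$-minor $N$, both containing $F$, then $H_1 \cap H_2$ is a connected hyperplane of $N|H_1$.
\end{lemma}
\begin{proof}
By Lemma~\ref{gap}, both hyperplanes are highly connected. Let $x \in H_2-H_1$ and $X_0 = H_2 - (H_1 \cup \cl_N(\{x\}))$. For each $X \subseteq X_0$, the matroid $N_X = (N/x)|(H_1 \cup X)$ has $N|H_1$ as a spanning restriction, so is an $F$-minor. Consider the internal statement that $(H_1 \cap H_2) \cup X$ is a connected hyperplane of $N_X$. It holds for $X = X_0$, since $(N|H_2)/x$ is highly connected. If it holds for $X$, then this hyperplane is highly connected by Lemma~\ref{gap}, so the statement holds for $X-\{e\}$ for any $e \in X$. By induction it holds for $X = \emptyset$.
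\end{proof}

Let $\cV(F)$ be the set of cocircuits of $M$ whose complements are connected and contain $F$.

\begin{lemma}\label{two}
Each element of $M$ is in at most two members of $\cV(F)$.
\end{lemma}
\begin{proof}
Suppose that $H_1,H_2,H_3$ are distinct connected hyperplanes that contain $F$ and avoid $e$, and let $H_0$ be their intersection. By Lemmas~\ref{gap} and~\ref{coline}, each $H_i$ is highly connected, and any two of them meet in a highly connected flat of rank $r(M)-2$.

If $H_1 \cap H_2 = H_1 \cap H_3$, let $N = M$ and $P_i = H_i-H_0$. Otherwise, applying the same lemmas in $M|H_1$ and $M|(H_1 \cap H_2)$ shows that $H_0$ is highly connected and has rank $r(M)-3$. In this case let $N = M/e$, and let $P_i = (H_j \cap H_k)-H_0$ for $\{i,j,k\} = \{1,2,3\}$. These are three independent points of $M/H_0$, no two of which span $e$.

In either case each $P_i$ is a cocircuit of a highly connected restriction of $M$, so $P_1,P_2,P_3$ form a heavy triangle of $N$ over $H_0$. By Lemmas~\ref{linking} and~\ref{linked}, there is an $(H_0,R)$-basis $C$ such that each $P_i$ and each $J \cap F$ has large rank in $N/C$. Now $N/C$ and $R$ contradict $(*)$.
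\end{proof}

Finally we show that there are enough of these cocircuits.

\begin{lemma}\label{enough}
If $F$ is a root, then each $X \subseteq E(M)$ meets at least $r_{M/F}(X)$ members of $\cV(F)$.
\end{lemma}
\begin{proof}
We may assume that $F$ is a flat. We use induction on $r(M/F)$, over the connected flats containing a fixed root, to prove two statements.
\begin{enumerate}[(a)]
\item Each $e \notin F$ is in a member of $\cV(F)$. So, by Lemma~\ref{two}, containment defines a graph $G_F$, possibly with loops, with vertex set $\cV(F)$ and edge set $E(M)-F$.
\item For each component $G$ of $G_F$, the set $E(G)$ is a separator of $M/F$ of rank at most $|V(G)|$.
\end{enumerate}
These imply the lemma for $F$. Indeed, it suffices to consider a set $X$ that forms a connected subgraph, on $v$ vertices, of a component $G$. We can add $|V(G)|-v$ edges to $X$ in turn, each having one new end. Each addition raises the rank in $M/F$, since the new end is a cocircuit. So $r_{M/F}(X) \le v$ by (b).

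Both statements are clear if $r(M/F) \le 1$, so suppose that $r(M/F) \ge 2$. Let $H$ be any hyperplane containing $F$, and let $D = E(M)-H$. By Lemma~\ref{linked}(3) there is an $(H,F)$-basis $C$ such that $r_{M/C}(D)$ is large. Let $c \in C$. The rank-$2$ matroid $M/(F \cup (C-\{c\}))$ has boundedly many points, so it has a parallel pair $\{d,d'\} \subseteq D$ that is independent in $M/C$. Then $(C-\{c\}) \cup \{d,d'\}$ is independent in $M$, and contains a circuit $Q_c$ of $M/F$ through $d$ and $d'$. So $F_c = \cl(F \cup Q_c)$ is a connected flat properly containing $F$, and $C-Q_c$ is independent in $M/F_c$. The hyperplane $H_c = \cl(F \cup (C-\{c\}) \cup \{d\})$ contains $F_c$, and meets $H$ in $\cl(F \cup (C-\{c\}))$.

To prove (a), choose $H$ to contain $e$. Then $e \notin H_c$ for some $c \in C$, so by induction $e$ is in a member of $\cV(F_c) \subseteq \cV(F)$.

To prove (b), choose $H$ so that $D \in \cV(F)$. We claim that the edges in $C$ can be matched to distinct ends. Suppose that a maximum such matching misses $c$. By induction and Hall's Theorem, $C-Q_c$ can be matched into $\cV(F_c)$. These vertices avoid $Q_c$, so we can add the part of the original matching that covers edges of $Q_c$. This gives a larger matching, proving the claim. The vertex $D$ is not used, as it avoids $C$.

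For each $c \in C$, the set $D_c = E(M)-H_c$ is a cocircuit of $M/F_c$. By induction it lies in one component of $G_{F_c}$, and hence in one component of $G_F$. Moreover $D_c \cap C = \{c\}$. Let $G$ be a component of $G_F$ not containing the vertex $D$, and let $C_G = C \cap E(G)$. Then $E(G) \subseteq H \cap H_c$ for all $c \in C-C_G$, so $C_G$ spans $E(G)$ in $M/F$. The cocircuits $D_c \subseteq E(G)$, for $c \in C_G$, show that $C_G$ stays independent when $E(M)-E(G)$ is contracted. So $E(G)$ is a separator of $M/F$ of rank $|C_G|$. The one remaining component $G$ then gives a separator of rank $|C \cap E(G)|+1$. In both cases the matching shows that the rank is at most $|V(G)|$.
\end{proof}

\section{Thinning}

Lemma~\ref{enough} describes $M/F$ rather than $M$. To make use of it, we need roots whose contraction does little damage. We first thin the anchor, and then the set that links it to $\cJ$. Let $m = |\cJ|+2$. A random set of at most $m$ elements is \emph{generic} in a matroid if it has rank $m$ except with negligible probability.

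\begin{lemma}\label{thinanchor}
If $R$ is an anchor in a matroid $N$, and $X$ is generic in $N$, then there is an anchor $R' \subseteq R$ such that $r_{N/R'}(X) = m$ with probability at least $\frac34$.
\end{lemma}
\begin{proof}
Let $X'$ consist of two independent uniform samples from $R$. For $W \subseteq R$, let $w(W) = |W|/|R|$ and
\[ \delta(W) = \Pr(r_{N/W}(X) < m) + \Pr(r_{N/W}(X')<2). \]
Then $\delta(\emptyset)$ is negligible. Let $W$ be a flat of $N|R$ with $w(W) \le \frac12$, and let $P$ range over the parallel classes of $(N|R)/W$. Each has $w(P)^2 \le \delta(W)$. An independent set of $N/W$ with at most $m$ elements spans at most $\alpha m^2$ of these classes, and stays independent when any other class is contracted. So $\sum_P (\delta(W \cup P)-\delta(W)) \le 2\alpha m^2$, and some $P$ satisfies $\delta(W \cup P)-\delta(W) \le \beta w(P)$, where $\beta = 4\alpha m^2$.

Choose a standard $\eta>0$ with $2\beta\eta + \beta\sqrt{2\beta\eta} \le \frac14$. Starting from $W = \emptyset$, add such classes until $w(W) \ge \eta$. Before the last step $\delta(W) \le 2\beta\eta$, so at the end $\delta(W) \le \frac14$. The final set $W$ is wild, and contains an anchor by Lemma~\ref{anchor}.
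\end{proof}

The next lemma finds short dependencies by sampling. A related use of Theorem~\ref{grt} to find short circuits appears in [\ref{girth}].

\begin{lemma}\label{thinlinks}
Let $C$ be independent in a matroid $N$, let $\mu$ be a nonnegative weighting of $C$ with total weight at most $1$, let $J \subseteq \cl(C)-C$ be large, and let $0<\eta<1$ be standard. There is a set $C' \subseteq C$ with $\mu(C') \le \eta$ such that some large subset of $J$ has rank at most $1$ in $N/C'$.
\end{lemma}
\begin{proof}
We may assume that $\mu$ is a probability distribution. By overspill, it suffices to find $C'$ and a $k$-element subset of $J$ for each standard $k$. Let $\theta = \eta/k^2$, and call a pair \emph{close} if it is dependent in $N/C'$ for some $C' \subseteq C$ with $\mu(C') \le \theta$. It is enough to find $k$ pairwise close elements. Choose a standard $t$ such that $n = 4\alpha t^2+1$ satisfies $n^2(1-\theta)^t<1$. By Ramsey's Theorem, we need only rule out an $n$-element subset of $J$ with no close pair.

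Suppose that one exists, and let $x,y$ be two of its elements. Let $K$ consist of $2t$ independent samples from $\mu$. The minimal subset of $C$ spanning $x$ has weight greater than $\theta$, so it contains one of the first $t$ samples, say $c$, except with probability at most $(1-\theta)^t$. Likewise, the minimal subset of $C-\{c\}$ spanning $y$ in $N/x$ then contains one of the last $t$ samples, except with probability at most $(1-\theta)^t$. If both happen, then $\{x,y\}$ is independent in $N/(C-K)$. So some choice of $K$ gives $n$ distinct points in a flat of rank at most $2t$, a contradiction.
\end{proof}

\begin{lemma}\label{thin}
If $F$ is a root, $I$ is skew to $F$, and $X$ is generic in $M/I$, then there is a root $F' \subseteq F$ such that $r_{M/(I \cup F')}(X) \ge 2$ with probability at least $\frac12$.
\end{lemma}
\begin{proof}
Let $N = M/I$, so $N|F = M|F$. Let $R$ be the anchor of $F$, and obtain $R'$ from Lemma~\ref{thinanchor}. Using Lemmas~\ref{linking} and~\ref{linked}, choose an $(F,R)$-basis and then an $(R,R')$-basis, so that their union $C$ is an $(F,R')$-basis and each $J \cap F$ has a large subset $J_1$ that is independent in $N/C$.

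Whenever $r_{N/R'}(X) = m$, choose $C_X \subseteq C$ with $|C_X| \le m$ such that $X$ is independent in $N/(R' \cup (C-C_X))$; otherwise let $C_X = \emptyset$. Let $\mu(c) = \Pr(c \in C_X)/m$. Apply Lemma~\ref{thinlinks} in $N/R'$ to each $J_1$, with $\eta = 1/(4m^2)$, and let $C'$ be the union of the resulting subsets of $C$. Then $C'$ meets $C_X$ with probability at most $\frac14$, so $r_{N/(R' \cup C')}(X) = m$ with probability at least $\frac12$. Also, each $J_1$ has a large subset $J_2$ of rank at most $1$ in $N/(R' \cup C')$.

Let $U$ be the union of $R'$, $C'$ and the $m-2$ sets $J_2$. Then $r_{N/U}(X) \ge 2$ with probability at least $\frac12$. Let $F'$ be the component of $M|U$ containing $R'$. We have $\sqcap(C' \cup J_2,R') \ge |J_2|-1$, and this is unchanged when $C' \cup J_2$ is intersected with $F'$. So $F'$ is a root.
\end{proof}

\section{The Main Result}

As $\alpha$ was arbitrary, the following theorem implies Theorem~\ref{main}.

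\begin{theorem}
There is a standard $c$ such that $|M| \le c\,g(M)$ for every nonempty simple $M \in \cQ$.
\end{theorem}
\begin{proof}
Otherwise, a sequence of matroids in $\cQ$ with $\chi$ tending to infinity gives a wild set. Let $M$ and $\cJ$ be as in Lemma~\ref{reduction}, and let $m = |\cJ|+2$. For a root $F$, let $E_i(F)$ be the set of elements in exactly $i$ members of $\cV(F)$. We show that $|E_2(F)|/|M|$ is negligible for every root, and then find a root for which it is not.

\textbf{Step 1: $|E_2(F)| \le \alpha m^2 g(M)$ for every root $F$.}

Let $G$ be the loopless graph with vertex set $\cV(F)$ and edge set $E_2(F)$. Every forest of $G$ is independent in $M/F$, since a circuit cannot meet a cocircuit in exactly one element.

We claim that, if $I$ is a tree of $G$ with at least one edge, then the edges with both ends in $V(I)$ have rank less than $m$ in $M/I$. If not, let $X$ be a set of $m$ of them that is independent in $M/I$. By Lemma~\ref{thin} there is a root $F' \subseteq F$ with
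\[ r_{M/F'}(I \cup X) \ge |I|+2 > |V(I)|. \]
However, $\cV(F) \subseteq \cV(F')$, so by Lemma~\ref{two} the only members of $\cV(F')$ that meet $I \cup X$ are those in $V(I)$. This contradicts Lemma~\ref{enough}.

Now build a spanning forest $I$ of $G$, starting with no edges. While two components of $I$ are joined by an edge, let $P$ be the set of all edges joining them. By the claim, $r_{M/I}(P) \le m$. Add to $I$ an edge from a largest parallel class of $(M/I)|P$. The sets $P$ partition $E(G)$, so at the end $Y = E(G) \cap \cl(I)$ has at least $|E(G)|/(\alpha m^2)$ elements.

If a cycle of $G$ contained in $Y$ were independent in $M$, then by repeatedly adding edges of $I$ that have a new end we could extend it to an independent subset of $Y$ of size $|I|+1$. This is impossible. So the independent subsets of $Y$ are exactly its forests, and $Y$ is graphic.

\textbf{Step 2: $|E_2(F)| \ge |M|/(6m^2)$ for some root $F$.}

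A set of $m$ independent uniform samples from $E(M)$ is generic. By Lemma~\ref{thin}, applied to the root $E(M)$, there is thus a root $F_1$ whose closure misses at least $|M|/(2m)$ elements. Each of these is in a member of $\cV(F_1)$ by Lemma~\ref{enough}. Since $M$ is wild, Lemma~\ref{two} and Step 1 give $|E_1(F_1)| \ge |M|/(3m)$.

Partition $E_1(F_1)$ according to the member of $\cV(F_1)$ that contains each element. A transversal of the classes is independent, so their number $p$ is at most $g(M)$. Choose $x_1$ uniformly from $E_1(F_1)$, choose $x_2,\dotsc,x_m$ independently and uniformly from the class of $x_1$, and let $X = \{x_1,\dotsc,x_m\}$. Each $x_i$ is uniformly distributed on $E_1(F_1)$. It is spanned by its predecessors with probability at most $\alpha m^2 p/|E_1(F_1)|$, which is negligible. So $X$ is generic.

By Lemma~\ref{thin} there is a root $F \subseteq F_1$ such that $r_{M/F}(X) \ge 2$ with probability at least $\frac12$. When this happens, $X$ meets two members of $\cV(F)$ by Lemma~\ref{enough}. Since $X$ is contained in a member of $\cV(F_1) \subseteq \cV(F)$, it then meets $E_2(F)$. Therefore $|E_2(F)| \ge |E_1(F_1)|/(2m) \ge |M|/(6m^2)$.

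Together the two steps give $\chi(M) \le 6\alpha m^4$, contradicting the fact that $M$ is wild.
\end{proof}

\section*{References}
\newcounter{refs}
\begin{list}{[\arabic{refs}]}
{\usecounter{refs}\setlength{\leftmargin}{10mm}\setlength{\itemsep}{0mm}}

\item\label{bc}
R.E. Bixby, W.H. Cunningham,
Matroids, graphs, and 3-connectivity,
in: Graph Theory and Related Topics, Academic Press, New York (1979), 91--103.

\item\label{bt}
B. Bollob\'as, A. Thomason,
Proof of a conjecture of Mader, Erd\H{o}s and Hajnal on topological complete subgraphs,
European J. Combin. 19 (1998), 883--887.

\item\label{bs}
J.A. Bondy, M. Simonovits,
Cycles of even length in graphs,
J. Combin. Theory Ser. B 16 (1974), 97--105.

\item\label{ckp}
R. Campbell, D. Kim, J. van der Pol,
Tur\'an's theorem for Dowling geometries,
arXiv:2508.20843 (2025).

\item\label{girth}
J. Davies, M. Hatzel, K. Knauer, R. McCarty, T. Ueckerdt,
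Girth in $\GF(q)$-representable matroids,
arXiv:2504.21797 (2025).

\item\label{fy}
B. Frederickson, L. Yepremyan,
Generic solutions to symmetric linear equations,
arXiv:2610.02177 (2026).

\item\label{ge}
W. Ge,
The K\H{o}vari-S\'os-Tur\'an theorem for $\GF(q)$-representable matroids,
arXiv:2607.15226 (2026).

\item\label{ggw}
J. Geelen, B. Gerards, G. Whittle,
The highly connected matroids in minor-closed classes,
Ann. Comb. 19 (2015), 107--123.

\item\label{gk}
J. Geelen, K. Kabell,
Projective geometries in dense matroids,
J. Combin. Theory Ser. B 99 (2009), 1--8.

\item\label{gkw}
J. Geelen, J.P.S. Kung, G. Whittle,
Growth rates of minor-closed classes of matroids,
J. Combin. Theory Ser. B 99 (2009), 420--427.

\item\label{dhj}
J. Geelen, P. Nelson,
A density Hales-Jewett theorem for matroids,
arXiv:1210.4522 (2012).

\item\label{denser}
J. Geelen, P. Nelson,
Matroids denser than a clique,
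arXiv:1409.0777 (2014).

\item\label{span}
J. Geelen, P. Nelson,
The structure of matroids with a spanning clique or projective geometry,
arXiv:1602.05132 (2016).

\item\label{gnw}
J. Geelen, P. Nelson, Z. Walsh,
Excluding a line from $\mathbb{C}$-representable matroids,
arXiv:2101.12000 (2021).

\item\label{gw}
J. Geelen, G. Whittle,
Cliques in dense $\GF(q)$-representable matroids,
J. Combin. Theory Ser. B 87 (2003), 264--269.

\item\label{gold}
R. Goldblatt,
Lectures on the Hyperreals,
Springer, New York (1998).

\item\label{ks}
J. Koml\'os, E. Szemer\'edi,
Topological cliques in graphs II,
Combin. Probab. Comput. 5 (1996), 79--90.

\item\label{kos}
A.V. Kostochka,
Lower bound of the Hadwiger number of graphs by their average degree,
Combinatorica 4 (1984), 307--316.

\item\label{kst}
T. K\H{o}v\'ari, V.T. S\'os, P. Tur\'an,
On a problem of K. Zarankiewicz,
Colloq. Math. 3 (1954), 50--57.

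\item\label{nnr}
P. Nelson, S. Norin, F. Rivera Omana,
On the density of matroids omitting a complete-graphic minor,
arXiv:2306.15061 (2023).

\item\label{oxley}
J.G. Oxley,
Matroid Theory, second edition,
Oxford University Press, New York (2011).

\item\label{tho}
A. Thomason,
An extremal function for contractions of graphs,
Math. Proc. Cambridge Philos. Soc. 95 (1984), 261--265.
\end{list}
\end{document}
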